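\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wh}{\widehat}
\newcommand{\con}{\mathrm{con}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Prob}{Prob}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Structure-Blind Recovery with Commuting Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal is observed in Gaussian noise, and we know only that some matrix from a given family would denoise it well. When the family consists of convolutions, this unknown linear oracle can be mimicked by convex optimization in the Fourier domain. We show that it is enough for the filters to commute. For every linear space of commuting $n\times n$ matrices, symmetric or not, we construct a polynomial-time estimator that competes with all filters $A$ of the space at once. The price in squared risk is $O(\max\{1,\|A\|^2\}\ln n)$, and neither factor can be improved in general. No assumption is made on the signal, on the size of the family, or on its eigenvectors. The result extends to two families that commute with each other, and to filters that commute only away from a boundary. It gives ideal shrinkage in non-orthogonal bases, adaptation to the best polynomial in an arbitrary matrix, and adaptive convolution filtering without a shift-invariance assumption.
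\end{abstract}

\section{Introduction}
We study the recovery of a signal $x\in\R^n$, $n\ge4$, from the observation
\begin{equation}\label{eq:model}
y=x+\sigma\zeta,\qquad \zeta\sim\N(0,I_n),
\end{equation}
where $\sigma>0$ is known. A \emph{linear filter} is a matrix $A$, used as the estimator $Ay$. Its risk is
\[
\E\|x-Ay\|_2^2=\|x-Ax\|_2^2+\sigma^2\|A\|_F^2 .
\]
A good filter can often be computed from a description of the set of possible signals \cite{donoho94}. In \emph{structure-blind recovery}, as formulated by Ostrovsky, Harchaoui, Juditsky and Nemirovski \cite{ohjn16}, there is no such description. One fixes a family $\cA$ of filters, supposes that it contains a \emph{linear oracle}, that is, a filter with small risk at $x$, and tries to do nearly as well without knowing it. This cannot work for every family. If $\cA$ contains all matrices, then every signal has an oracle of risk at most $\sigma^2$, namely the projector on $\R x$. The basic question is therefore which families allow blind recovery, and for which of them it can be carried out efficiently.

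Efficient answers are known for families with a special form. If the filters are diagonal in a common orthonormal basis, the thresholding of Donoho and Johnstone \cite{dj94} mimics the oracle up to a factor $O(\ln n)$ in squared risk. For convolutions on a finite window, an oracle of length $m$ and $\ell_2$-norm $\rho/\sqrt m$ can be mimicked at a price polynomial in $\rho$ and $\ln n$ \cite{jn09,hjno15}. The least-squares recoveries of \cite{ohjn16,hjno18} bring the price for the $\ell_2$-error down to $O(\rho\sqrt{\ln n})$, for signals close to a low-dimensional shift-invariant subspace (``Assumption A'' of \cite{ohjn16}). Ostrovskii \cite{ostrovskii24} reached the minimax risk up to logarithms on the union of all such subspaces of a given dimension. All these methods control the noise through a unitary transform adapted to the family. General families are covered by the selection rules of Goldenshluger and Lepski \cite{gl09,gl13} and by aggregation \cite{lb06,ds12,bellec18}. There, however, the remainder grows with the cardinality or the entropy of the family, and the computation runs over its members.

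We prove that commutativity alone suffices, statistically and computationally. If $\cA$ is any linear space of pairwise commuting matrices, our estimator satisfies, for all $x\in\R^n$,
\begin{equation}\label{eq:main}
\E\|x-\wh x\|_2^2\le C\inf_{A\in\cA}\ \max\{1,\|A\|^2\}\Big[\|x-Ax\|_2^2+\sigma^2\big(1+\|A\|_F^2\big)\ln n\Big].
\end{equation}
Only the norm of the oracle enters this bound. The space may have dimension of order $n^2$, its eigenvectors may be arbitrarily ill-conditioned, and it need not be diagonalizable.

Our contributions are as follows:
\begin{itemize}
\item we prove an uncertainty principle for commuting spaces of matrices, which takes over the role of the Fourier transform;
\item we use it to build a polynomial-time estimator satisfying \eqref{eq:main}, and extend the bound to pairs of families and to finite windows;
\item we show that the factors $\|A\|^2$ and $\ln n$ are both necessary;
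\item we derive oracle inequalities for shrinkage in an arbitrary basis, for polynomial filters in an arbitrary matrix, and for convolutions on an arbitrary domain of $\Z^d$.
\end{itemize}

\paragraph{Notation}
The symbols $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ denote the spectral, Frobenius and nuclear norms of a matrix, and $\|\cdot\|_2$ is the Euclidean norm of a vector. Spaces of matrices are given by their bases. Complex signals are covered by identifying $\C^n$ with $\R^{2n}$. The letters $c,C$ denote positive absolute constants. Throughout,
\[
T=\lceil\log_2\log_2 n\rceil .
\]

\section{Oracle inequality for constrained recovery}\label{sec:con}
We work with two linear spaces $\cA,\cB\subset\R^{n\times n}$. Each filter of one space has to commute with each filter of the other, but filters of the same space need not commute. To accommodate boundary effects, we ask for this only on a window.

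\paragraph{Assumption C}
{\em There are known orthogonal projectors $I=J_0\succeq J_1\succeq\dots\succeq J_{2T}$ such that for all $A\in\cA$, $B\in\cB$ and $0\le l<2T$,
\begin{equation}\label{eq:C}
J_2AB=J_2BA,\qquad J_{l+1}A=J_{l+1}AJ_l,\qquad J_{l+1}B=J_{l+1}BJ_l .
\end{equation}}
The last two relations say that the output of a filter on a window depends only on its input on the preceding window. The main case is that of a single commuting family, where $\cA=\cB$ and all $J_l=I$. The reader may keep to this case at first.

\paragraph{Linear oracles}
Fix $\alpha\in(0,1)$ and $\rho,\kappa\ge1$, and put $\lambda=\sqrt{2\ln(12n^3/\alpha)}$. We call $\Phi$ a \emph{$(\rho,\kappa)$-oracle} for $x$ if
\begin{equation}\label{eq:oracle}
\|\Phi\|\le\kappa,\qquad \|\Phi\|_F\le\rho,\qquad \|J_1(x-\Phi x)\|_2\le\sigma\lambda\rho .
\end{equation}
In particular, any filter of risk at most $\sigma^2\rho^2$ is a $(\rho,\rho)$-oracle. In this section $\rho$ and $\kappa$ are known.

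\paragraph{An uncertainty principle}
Let $A_1,\dots,A_p$ and $B_1,\dots,B_q$ be Frobenius-orthonormal bases of $\cA$ and $\cB$, and let
\[
W=\sum_{j=1}^qB_jB_j^\top .
\]
For a unit vector $v$, the number $v^\top Wv$ equals $\E\max\{\langle v,B\zeta\rangle^2:B\in\cB,\ \|B\|_F\le1\}$. It measures how much noise a data-dependent filter can steer into the direction $v$, and it can be as large as $n$. For $1\le t\le T$, let $Q_t$ be the spectral projector of $J_{2t-1}WJ_{2t-1}$ associated with the eigenvalues larger than $1$, and let $P_t=J_{2t-1}-Q_t$. Then $P_t$ is an orthogonal projector and
\begin{equation}\label{eq:P}
P_tWP_t\preceq I .
\end{equation}
The noise is thus harmless on the range of $P_t$. On the range of $Q_t$ it is not, but there commutativity gives a bound in the opposite direction.

\begin{lemma}\label{lem:unc}
Under Assumption C, for all $1\le t\le T$ and $v\in\R^n$,
\[
\sum_{i=1}^p\|J_{2t}A_iQ_tv\|_2^2\le\|v\|_2^2 .
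\]
\end{lemma}
In words, a direction into which $\cB$ can collect much noise cannot be spread by $\cA$ over many directions.

\paragraph{The estimator}
For $1\le t\le T$ put $\sigma_t=2^{T-t+1}\sigma$, and put $\sigma_0=2\sigma$. By adding artificial noise (see Appendix~\ref{sec:prelim}) we turn $y$ into \emph{independent} observations
\[
y^t=x+\sigma_t\zeta^t,\qquad \zeta^t\sim\N(0,I_n),\qquad 0\le t\le T .
\]
The first of them defines the convex set
\[
\cD=\Big\{v:\ \|v-y^0\|_2\le\sigma_0\lambda\sqrt n,\ \ \|P_tB(v-y^0)\|_2\le\sigma_0\lambda\|B\|_F\ \text{ for all }B\in\cB,\ 1\le t\le T\Big\}.
\]
We use the decreasing radii
\begin{equation}\label{eq:radii}
r_t=2500\,a\,2^{\,j+2^j},\qquad\text{where}\quad j=T-t,\quad a=\sigma\lambda\kappa\rho,\quad 0\le t\le T .
\end{equation}
Start from $u_0=y^0$. In round $t=1,\dots,T$, abbreviate
\[
u=u_{t-1},\quad r=r_{t-1},\quad \tau=3\kappa r,\quad J'=J_{2t-1},\quad J''=J_{2t},
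\]
and perform three steps.
\begin{enumerate}
\item Let $\wh A$ and $\wh B$ be the minimizers, over $\cA$ and over $\cB$ respectively, of
\[
f(\Phi)=\rho^{-2}\|\Phi\|_F^2+\tau^{-2}\|J'(u-\Phi u)\|_2^2 .
\]
The quadratic part of $f$ defines the Euclidean norm $|\Phi|=\big(\rho^{-2}\|\Phi\|_F^2+\tau^{-2}\|J'\Phi u\|_2^2\big)^{1/2}$.
\item Let $\cS=\cS_1+\cS_2+\cS_3$, where
\begin{align*}
\cS_1&=\big\{J''(\wh Av+\wh Bv'):\ \|v\|_2\le\sqrt2\tau,\ \|v'\|_2\le\sqrt2\tau\big\},\\
\cS_2&=\conv\big\{J''ABu:\ A\in\cA,\ B\in\cB,\ |A|\le\sqrt2,\ |B|\le\sqrt2\big\},\\
\cS_3&=\conv\big\{J''AQ_tv:\ A\in\cA,\ \|A\|_F\le\rho,\ \|v\|_2\le\kappa r\big\}.
\end{align*}
Find $w_t\in J''\wh A\wh Bu+\cS$ that minimizes $\|J''y^t-w_t\|_2^2$ to within $\sigma^2$.
\item Find $u_t\in\cD$ that minimizes $\|J''u_t-w_t\|_2$ to within $\sigma$.
\end{enumerate}
The \emph{constrained recovery} is $\wh x_\con=u_T$. All these problems are convex, and Section~\ref{sec:impl} shows that they are solvable in polynomial time. The following theorem and Lemma~\ref{lem:unc} are proved in Appendix~\ref{sec:proofs}.

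\begin{theorem}\label{th:con}
Let Assumption C hold, and suppose that each of $\cA$ and $\cB$ contains a $(\rho,\kappa)$-oracle for $x$. Then, with probability at least $1-\alpha$,
\[
\|J_{2T}(x-\wh x_\con)\|_2\le5000\,\sigma\kappa\rho\sqrt{2\ln(12n^3/\alpha)} .
\]
\end{theorem}

\section{Oracle inequality for adaptive recovery}\label{sec:ad}
The parameters $\rho$ and $\kappa$ can be chosen from the data. Split $y$ into independent $y',y''\sim\N(x,2\sigma^2I_n)$. From $y'$, compute the constrained recoveries with noise level $\sqrt2\sigma$ and $\alpha=n^{-2}$, for all $\rho$ and $\kappa$ that are powers of two in $[1,2\sqrt n]$. Add $y'$ itself to this list. The \emph{adaptive recovery} $\wh x_\ad$ is a member $v$ of the list that minimizes $\|J_{2T}(y''-v)\|_2$. For a filter $\Phi$, write
\[
R(\Phi)=\|J_1(x-\Phi x)\|_2^2+\sigma^2\big(1+\|\Phi\|_F^2\big)\ln n .
\]

\begin{theorem}\label{th:ad}
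Under Assumption C, for every $x\in\R^n$,
\[
\E\|J_{2T}(x-\wh x_\ad)\|_2^2\le C\inf_{A\in\cA,\ B\in\cB}\ \max\{1,\|A\|^2,\|B\|^2\}\,\big[R(A)+R(B)\big].
\]
In particular, \eqref{eq:main} holds for every linear space $\cA$ of commuting matrices.
\end{theorem}

\paragraph{The price of adaptation}
Since $R(A)\le(\sigma^2+\E\|x-Ay\|_2^2)\ln n$, the price for the $\ell_2$-error is $O(\kappa\sqrt{\ln n})$, where $\kappa=\max\{1,\|A\|\}$. For oracles of bounded norm, this is the price paid by thresholding in an orthonormal basis. It cannot be reduced even for diagonal matrices: an $s$-sparse signal has an unbiased oracle with $\|A\|=1$ and $\|A\|_F^2=s$, while the minimax risk over such signals is of order $\sigma^2s\ln(en/s)$ \cite{bm01}.

The factor $\kappa$ is also necessary. Given $\cA$, let $\cX(\cA,\rho,\kappa)$ be the set of signals $x$ for which some $A\in\cA$ satisfies $\|A\|\le\kappa$, $\|A\|_F\le\rho$ and $\|x-Ax\|_2\le\sigma\rho\sqrt{\ln n}$.

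\begin{theorem}\label{th:low}
For all $1\le\kappa\le\rho$,
\[
c\,\sigma^2\min\{n,\kappa^2\rho^2\ln n\}\le\sup_{\cA}\ \inf_{\wh x}\ \sup_{x\in\cX(\cA,\rho,\kappa)}\E\|x-\wh x\|_2^2\le C\sigma^2\min\{n,\kappa^2\rho^2\ln n\},
\]
where $\cA$ runs over the linear spaces of commuting $n\times n$ matrices and $\wh x$ over all estimators.
\end{theorem}
The proof is in Appendix~\ref{sec:misc}. It shows that $\|A\|^2$ must multiply the bias term of \eqref{eq:main}. We do not know whether a polynomial-time estimator can avoid this factor in the variance term.

\section{Discussion}\label{sec:disc}
Commutativity survives any change of basis, whereas symmetry does not. For this reason \eqref{eq:main} applies to models in which a classical family of filters has lost its orthogonal structure. For example, if the noise has any known covariance $\sigma^2\Sigma\succ0$, we apply the bound to $\Sigma^{-1/2}y$ and $\Sigma^{-1/2}\cA\Sigma^{1/2}$. The loss and the operator norm are then those of the norm $\|\Sigma^{-1/2}\cdot\|_2$. We now describe four other consequences. The two corollaries are proved in Appendix~\ref{sec:misc}.

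\paragraph{Ideal shrinkage in any basis}
Let $X$ be an invertible matrix and $x=X\beta$. The filters $XDX^{-1}$, with $D$ diagonal, rescale the least-squares coefficients one by one. They include the keep-or-kill rules and the shrinkage rules underlying the garrote \cite{breiman95}. They commute, so \eqref{eq:main} extends the oracle inequality of \cite{dj94} to every basis. For a nonempty proper subset $S$ of the columns of $X$, let $\theta_S$ be the smallest angle between their span and the span of the remaining columns.

\begin{corollary}\label{cor:sparse}
For every invertible $X$ there is a polynomial-time estimator such that, for all $\beta$ and all nonempty proper sets $S$ containing the support of $\beta$,
\[
\E\|X\beta-\wh x\|_2^2\le C\sigma^2\,\frac{|S|\ln n}{\sin^4\theta_S}.
\]
\end{corollary}
The same holds for rectangular designs of full column rank, after projecting $y$ on the column space. Exhaustive subset selection achieves this rate without the angle \cite{bm01}, so the content of the corollary is computational. The columns inside $S$ may be arbitrarily close to collinear, and so may the columns outside $S$. The restricted eigenvalues that govern the Lasso \cite{brt09} can then be arbitrarily small. Earlier efficient methods for ill-conditioned designs use low treewidth \cite{kkmr21}, a small number of outlying eigenvalues \cite{kkmr23}, randomly rotated columns \cite{buhai25} or a random support \cite{cms25}. Unlike ours, they allow more columns than rows.

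\paragraph{Polynomials in a matrix}
For any matrix $L$, the space $\cA=\{\pi(L):\pi\text{ a polynomial}\}$ is commuting. When $L$ is the adjacency matrix of a directed graph, these are the graph filters of \cite{sm13}. When $L$ is a kernel or nearest-neighbour smoother, they include all iterations that repeatedly smooth the residual, with arbitrary step sizes. In both cases $L$ is typically not normal. Inequality \eqref{eq:main} compares a single estimator with the polynomials of all degrees.

\paragraph{Convolutions on a window}
Consider complex observations $y_t=x_t+\sigma\zeta_t$, with noise as in \cite{ohjn16}, on a finite set $\Omega\subset\Z^d$ with $|\Omega|\ge2$. Thus $n=2|\Omega|$. Let $\Gamma\subset\Z^d$ be a finite set containing $0$, and put $\Omega_0=\Omega$ and $\Omega_{l+1}=\{t:t-\Gamma\subset\Omega_l\}$. For $\phi$ supported on $\Gamma$, let $\kappa(\phi)=\max\{1,\max_\omega|\sum_k\phi_ke^{\imath\langle\omega,k\rangle}|\}$.

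\begin{corollary}\label{cor:conv}
There is a polynomial-time estimator such that, for every signal $x$ and every $\phi$ supported on $\Gamma$,
\[
\E\sum_{t\in\Omega_{2T}}|x_t-\wh x_t|^2\le C\kappa(\phi)^2\Big[\sum_{t\in\Omega_1}|x_t-[\phi*x]_t|^2+\sigma^2\big(1+|\Omega|\,\|\phi\|_2^2\big)\ln n\Big].
\]
\end{corollary}
Take $\Gamma=\{0,\dots,m\}$ and an interval $\Omega$ with at least $4Tm$ points, so that $\Omega_{2T}$ covers at least half of it. If $\phi$ has root mean square error at most $\sigma\rho/\sqrt{m+1}$ at each point of $\Omega_1$, with $\rho\ge1$, then $\kappa(\phi)\le\rho$. We obtain the price $O(\rho\sqrt{\ln n})$ of \cite{ohjn16} without Assumption A, and the price $O(\sqrt{\ln n})$ when the frequency response is bounded. In exchange, the oracle must be accurate on a window longer by a factor $O(\ln\ln n)$, and our inequality does not have leading constant one.

\paragraph{Two families}
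Theorem~\ref{th:ad} also covers families that are not commutative. Let the signal be a $k\times m$ matrix of rank $s\ge1$, and let $\cA$ and $\cB$ be the left and right multiplications. The projectors on the column and row spaces are unbiased oracles with squared Frobenius norms $sm$ and $sk$. This gives the familiar rate $\sigma^2s(k+m)$, up to $\ln n$. Both oracles are needed, as the case $m=1$ shows. Left and right convolutions on any finite group form another such pair.

\paragraph{Relation to earlier techniques}
The product of two filters is a descendant of the autoconvolution of Juditsky and Nemirovski \cite{jn09}, and the set $\cD$ is an analogue of their uniform-fit constraint. Commutativity is the organizing assumption of the Goldenshluger--Lepski method \cite{gl09,gl13}. That method also needs majorants for the noise over the whole family, which have to be established case by case. The ordered smoothers of \cite{kneip94,by20} admit much smaller remainders, but they are symmetric and totally ordered. Splitting a Gaussian observation by randomization is standard; see \cite{nemirovski00}. The new points here are that commutativity by itself controls the noise (Lemmas~\ref{lem:unc} and~\ref{lem:width}), and that this control can be expressed by tractable convex sets.

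\section{Details of algorithm implementation}\label{sec:impl}
We count arithmetic operations over the reals, with Gaussian sampling and symmetric eigendecomposition as primitives. Note that $p,q\le n^2$.

Step 1 amounts to two linear systems. For Step 2, let $A_i'$ and $B_j'$ be $|\cdot|$-orthonormal bases of $\cA$ and $\cB$. The nuclear norm ball is the convex hull of its rank-one elements, so
\[
\cS_2=\Big\{\sum_{i,j}Z_{ij}J''A_i'B_j'u:\ \|Z\|_*\le2\Big\},\qquad
\cS_3=\Big\{\sum_iJ''A_iQ_tz_i:\ \|[z_1,\dots,z_p]\|_*\le\rho\kappa r\Big\}.
\]
Step 2 thus minimizes a convex quadratic over a product of two Euclidean balls and two nuclear norm balls. In Step 3, the constraints involving $\cB$ are the spectral norm bounds
\[
\big\|[P_tB_1(v-y^0),\dots,P_tB_q(v-y^0)]\big\|\le\sigma_0\lambda .
\]
The set $\cD$ lies between the balls of radii $\sigma_0\lambda$ and $\sigma_0\lambda\sqrt n$ centered at $y^0$.

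After division by $\sigma$, the coefficients of these problems are polynomially bounded in $n,\rho,\kappa,\lambda$ and $\max_t\|y^t\|_2/\sigma$, and the required accuracy is $1$. The ellipsoid method \cite{btn01} solves them in a number of operations polynomial in $n$ and in the logarithm of this bound. The adaptive recovery solves $O(\ln^2n\,\ln\ln n)$ such problems. We have not optimized the constants or the running time, and we report no experiments.

\section{Conclusion}
A linear oracle can be mimicked in polynomial time whenever it belongs to a known commuting family. The price is $O(\sqrt{\ln n})$ times the norm of the oracle, or just $O(\sqrt{\ln n})$ if that norm is at most one. Time invariance and orthogonal diagonalization are two ways of obtaining such a family, and neither is required. Our analysis assumes Gaussian noise of known level and measures the error in the norm in which the noise is white. Other noise distributions and other losses remain open.

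\appendix
\section{Preliminaries}\label{sec:prelim}
\paragraph{Splitting the observation}
Suppose that $\sum_t\sigma_t^{-2}\le\sigma^{-2}$. By the Cauchy--Schwarz inequality, the matrix $K=\mathrm{diag}(\sigma_t^2)-\sigma^2\mathbf 1\mathbf 1^\top$ is positive semidefinite. Draw a centered Gaussian family $(\eta^t)$ with covariance $K\otimes I_n$, independently of $y$. The vectors $y^t=y+\eta^t$ are jointly Gaussian with covariance $\mathrm{diag}(\sigma_t^2)\otimes I_n$. Hence they are independent and $y^t\sim\N(x,\sigma_t^2I_n)$. In Section~\ref{sec:con} the condition holds because $\sigma^2\sum_t\sigma_t^{-2}\le\frac14+\frac13$.

\paragraph{Deviation bound}
Let $M$ be a $d_1\times d_2$ matrix that depends linearly on a standard Gaussian vector. Suppose that $\E\|Mh\|_2^2\le\nu^2$ and $\E\|M^\top h'\|_2^2\le\nu^2$ for all unit vectors $h,h'$. By \cite[Theorem 1.5]{tropp12}, $\Prob\{\|M\|>\lambda\nu\}\le(d_1+d_2)e^{-\lambda^2/2}$. We always have $d_1,d_2\le n^2$, so our choice of $\lambda$ gives
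\begin{equation}\label{eq:tropp}
\Prob\{\|M\|>\lambda\nu\}\le\frac{\alpha}{6n}.
\end{equation}
For a fixed matrix $G$ and the column $M=G\zeta$, one can take $\nu=\|G\|_F$.

\section{Proofs for Sections~\ref{sec:con} and \ref{sec:ad}}\label{sec:proofs}
\subsection{Proof idea}
Ignore the windows. Let $A^o,B^o$ be the oracles, and let $u\in\cD$ be an estimate with error $r$. With $P+Q=I$,
\[
x\approx A^oB^ox=A^oB^ou+A^oQB^o(x-u)+A^oPB^o(x-u).
\]
The last term is $O(a)$, because both $x$ and $u$ lie in $\cD$. The second term lies in $\cS_3$. The first lies in a known translate of $\cS_1+\cS_2$, by expansion around $\wh A\wh Bu$. Commutativity ensures that these sets have Gaussian width $O(\lambda\kappa\rho r)$, however large the signal and the families are. Least squares on a fresh observation then replaces the error $r$ by roughly $\sqrt{ar}$. After $O(\ln\ln n)$ rounds the error is $O(a)$. The early rounds tolerate much noisier observations, so the splitting costs only a constant factor.

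\subsection{Proof of Lemma~\ref{lem:unc}}
\paragraph{$1^o$.}
We first show that for all vectors $h_1,\dots,h_p$ and $z_1,\dots,z_q$ in $\R^n$,
\begin{equation}\label{eq:cross}
\sum_{i,j}\langle h_i,B_jA_iz_j\rangle\le\Big(\sum_i\|h_i\|_2^2\Big)^{1/2}\Big(\sum_j\|z_j\|_2^2\Big)^{1/2}.
\end{equation}
Define two $n\times n\times n$ arrays by
\[
U_{k\ell m}=\sum_i[h_i]_k\,[A_i]_{\ell m},\qquad V_{k\ell m}=\sum_j[B_j]_{k\ell}\,[z_j]_m .
\]
The left-hand side of \eqref{eq:cross} equals $\sum_{k,\ell,m}U_{k\ell m}V_{k\ell m}$. Since the $A_i$ are orthonormal, $\sum U_{k\ell m}^2=\sum_i\|h_i\|_2^2$. Since the $B_j$ are orthonormal, $\sum V_{k\ell m}^2=\sum_j\|z_j\|_2^2$. The Cauchy--Schwarz inequality gives \eqref{eq:cross}.

\paragraph{$2^o$.}
Write $J'=J_{2t-1}$ and $J''=J_{2t}$. We may assume that $v=Q_tv$. By the definition of $Q_t$, there is $v'$ in its range with $v=J'Wv'$ and $\|v'\|_2\le\|v\|_2$. Put $z_j=B_j^\top v'$. Then
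\[
v=J'\sum_jB_jz_j,\qquad \sum_j\|z_j\|_2^2=\langle v',Wv'\rangle=\langle v',v\rangle\le\|v\|_2^2 .
\]
Let $h_i=J''A_iv$. By \eqref{eq:C} and $J''=J''J_2$,
\[
h_i=\sum_jJ''A_iB_jz_j=J''\sum_jB_jA_iz_j .
\]
As $J''h_i=h_i$, inequality \eqref{eq:cross} yields
\[
\sum_i\|h_i\|_2^2=\sum_{i,j}\langle h_i,B_jA_iz_j\rangle\le\Big(\sum_i\|h_i\|_2^2\Big)^{1/2}\|v\|_2 ,
\]
which is the claim. \qed

\subsection{Proof of Theorem~\ref{th:con}}
We begin with the width of the sets in Step 2.

\begin{lemma}\label{lem:width}
Fix a round $t$. Conditionally on $y^0,\dots,y^{t-1}$, with probability at least $1-4\alpha/(6n)$,
\[
\max_{w\in\cS}\langle\zeta^t,w\rangle\le\sqrt2\,\lambda\tau\big(\|\wh A\|_F+\|\wh B\|_F\big)+2\lambda\rho\tau+\lambda\rho\kappa r .
\]
\end{lemma}
\begin{proof}
Under the conditioning, $u$, $\wh A$, $\wh B$ and the three sets are fixed, and $\zeta=\zeta^t$ is standard Gaussian. We apply \eqref{eq:tropp} four times.

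For $\cS_1$, the bounds $\|\wh A^\top J''\zeta\|_2\le\lambda\|\wh A\|_F$ and $\|\wh B^\top J''\zeta\|_2\le\lambda\|\wh B\|_F$ give the first term.

For $\cS_2$, take $|\cdot|$-orthonormal bases $A_i'$ and $B_j'$, and let $M_{ij}=\langle\zeta,J''A_i'B_j'u\rangle$. The maximum over $\cS_2$ is $2\|M\|$. The matrix $G$ with columns $J'B_j'u$ has $\|G\|\le\tau$, because $\|J'Bu\|_2\le\tau|B|$. For a unit vector $h$, the filter $A=\sum_ih_iA_i'$ has $|A|=1$, hence $\|A\|_F\le\rho$. Using $J''A=J''AJ'$,
\[
\E\|M^\top h\|_2^2=\sum_j\|J''AJ'B_j'u\|_2^2=\|J''AG\|_F^2\le\rho^2\tau^2 .
\]
By commutativity we also have $M_{ij}=\langle\zeta,J''B_j'A_i'u\rangle$. The same argument with the two families exchanged gives $\E\|Mh\|_2^2\le\rho^2\tau^2$ for unit $h\in\R^q$. So \eqref{eq:tropp} applies with $\nu=\rho\tau$ and gives the second term.

For $\cS_3$, let $M$ have the columns $Q_tA_i^\top J''\zeta$. The maximum over $\cS_3$ is $\rho\kappa r\|M\|$. For unit vectors $h$ and $v$,
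\[
\E\|Mh\|_2^2=\Big\|J''\sum_ih_iA_iQ_t\Big\|_F^2\le1,\qquad
\E\|M^\top v\|_2^2=\sum_i\|J''A_iQ_tv\|_2^2\le1,
\]
the second inequality being Lemma~\ref{lem:unc}. So \eqref{eq:tropp} applies with $\nu=1$ and gives the third term.
\end{proof}

Let $A^o\in\cA$ and $B^o\in\cB$ be $(\rho,\kappa)$-oracles for $x$.

\paragraph{$1^o$.}
We fix the event on which the argument takes place. For each $t$, the matrix $M$ with columns $P_tB_j\zeta^0$ satisfies, for unit $h$ and $v$,
\[
\E\|Mh\|_2^2=\Big\|P_t\sum_jh_jB_j\Big\|_F^2\le1,\qquad \E\|M^\top v\|_2^2=v^\top P_tWP_tv\le1,
\]
by \eqref{eq:P}. Apply \eqref{eq:tropp} to these $T$ matrices and to the column $\zeta^0$. We find that $x\in\cD$ except with probability $(T+1)\alpha/(6n)$. Since $5T+1\le6n$, with probability at least $1-\alpha$ we have $x\in\cD$ and the bound of Lemma~\ref{lem:width} holds in every round. The rest of the proof is deterministic.

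We show by induction on $t$ that
\begin{equation}\label{eq:ind}
\|J_{2t}(x-u_t)\|_2\le r_t .
\end{equation}
For $t=0$ we have $\|x-y^0\|_2\le2\sigma\lambda\sqrt n\le r_0$, since $2^{2^T}\ge n$. Now let $t\ge1$, and assume \eqref{eq:ind} for $t-1$. We use the notation of round $t$, together with $J=J_{2t-2}$ and $z=x-u$. Thus $\|Jz\|_2\le r$. Note that $r\ge a\ge\sigma\lambda\rho\ge\sigma$.

\paragraph{$2^o$.}
We compare the filters of Step 1 with the oracles. For $\Phi\in\{A^o,B^o\}$, relations \eqref{eq:C} and \eqref{eq:oracle} give
\[
\|J'(u-\Phi u)\|_2\le\|J'(x-\Phi x)\|_2+\|J'z\|_2+\|J'\Phi Jz\|_2\le\sigma\lambda\rho+r+\kappa r\le\tau .
\]
Hence $f(\Phi)\le2$. Since $\wh A$ minimizes the quadratic function $f$ on the linear space $\cA$, we have $f(A^o)=f(\wh A)+|A^o-\wh A|^2$, and likewise for $\cB$. With $\Delta_A=A^o-\wh A$ and $\Delta_B=B^o-\wh B$, it follows that
\begin{equation}\label{eq:pilot}
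|\Delta_A|\le\sqrt2,\qquad|\Delta_B|\le\sqrt2,\qquad\|\wh A\|_F\le\sqrt2\rho,\qquad\|\wh B\|_F\le\sqrt2\rho .
\end{equation}
The bound of Lemma~\ref{lem:width} therefore becomes
\begin{equation}\label{eq:width}
\max_{w\in\cS}\langle\zeta^t,w\rangle\le6\lambda\rho\tau+\lambda\rho\kappa r=19\lambda\kappa\rho r .
\end{equation}

\paragraph{$3^o$.}
We exhibit a feasible point of Step 2 that is close to $J''x$. Let
\[
w^o=J''A^oB^ou+J''A^oQ_tB^oz .
\]
Expand $A^oB^o=(\wh A+\Delta_A)(\wh B+\Delta_B)$, and use $J''\Delta_A\wh B=J''\wh B\Delta_A$. By \eqref{eq:C},
\[
J''A^oB^ou=J''\wh A\wh Bu+J''\big(\wh AJ'\Delta_Bu+\wh BJ'\Delta_Au\big)+J''\Delta_A\Delta_Bu .
\]
By \eqref{eq:pilot}, the vectors $J'\Delta_Bu$ and $J'\Delta_Au$ have norm at most $\sqrt2\tau$. So the second term lies in $\cS_1$, and the third lies in $\cS_2$. Next, $Q_tB^oz=Q_tv$ with $v=J'B^oJz$ and $\|v\|_2\le\kappa r$, so $J''A^oQ_tB^oz\in\cS_3$. Thus $w^o$ is feasible.

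Since $J''A^o=J''A^oJ'$ and $J'=P_t+Q_t$,
\[
J''x-w^o=J''(x-A^ox)+J''A^oJ'(x-B^ox)+J''A^oP_tB^oz .
\]
Both $x$ and $u$ belong to $\cD$, so $\|P_tB^oz\|_2\le2\sigma_0\lambda\rho=4\sigma\lambda\rho$. Together with \eqref{eq:oracle}, this gives
\begin{equation}\label{eq:approx}
\|J''x-w^o\|_2\le(1+\kappa+4\kappa)\sigma\lambda\rho\le6a .
\end{equation}

\paragraph{$4^o$.}
By Step 2, $\|J''y^t-w_t\|_2^2\le\|J''y^t-w^o\|_2^2+\sigma^2$. Both $w_t$ and $w^o$ lie in the range of $J''$. Substituting $y^t=x+\sigma_t\zeta^t$, we get
\[
\|J''x-w_t\|_2^2\le\|J''x-w^o\|_2^2+2\sigma_t\langle\zeta^t,w_t-w^o\rangle+\sigma^2 .
\]
The set $\cS$ is convex and symmetric, so $w_t-w^o\in2\cS$. Write $j=T-t$, so that $\sigma_t=2^{j+1}\sigma$. Then \eqref{eq:width} and \eqref{eq:approx} yield
\[
\|J''x-w_t\|_2^2\le37a^2+76\,\sigma_t\lambda\kappa\rho r=37a^2+152\cdot2^jar .
\]
The point $x$ is feasible in Step 3, so $\|J''(x-u_t)\|_2\le2\|J''x-w_t\|_2+\sigma$. Consequently,
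\[
\|J''(x-u_t)\|_2^2\le8\|J''x-w_t\|_2^2+2\sigma^2\le298a^2+1216\cdot2^jar_{t-1}.
\]
By \eqref{eq:radii}, $2^jar_{t-1}=2r_t^2/2500$ and $r_t\ge5000a$. The right-hand side is therefore at most
\[
\Big(\frac{298}{5000^2}+\frac{2432}{2500}\Big)r_t^2\le r_t^2 .
\]
This proves \eqref{eq:ind}. Since $r_T=5000a$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{th:ad}}
Let $v_1,\dots,v_N$ be the list of candidates, so that $N=O(\ln^2n)$. Put $e_k=\|J_{2T}(x-v_k)\|_2$, and let $k_*$ minimize $e_k$.

\paragraph{$1^o$.}
Fix $A\in\cA$ and $B\in\cB$, and set
\[
R=R(A)+R(B),\qquad\kappa_0=\max\{1,\|A\|,\|B\|\},\qquad\rho_0=\sqrt{R/(\sigma^2\ln n)} .
\]
Then $1\le\kappa_0\le\rho_0$. Both filters have Frobenius norm at most $\rho_0$, and their biases on the window $J_1$ are at most $\sigma\rho_0\sqrt{\ln n}$. We claim that
\begin{equation}\label{eq:best}
\E e_{k_*}^2\le C\kappa_0^2R .
\end{equation}
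If $\rho_0>\sqrt n$, the candidate $y'$ has risk at most $2\sigma^2n\le2R$, and we are done. Otherwise the grid contains $\rho\in[\rho_0,2\rho_0)$ and $\kappa\in[\kappa_0,2\kappa_0)$. As $\lambda\ge\sqrt{\ln n}$, both $A$ and $B$ are $(\rho,\kappa)$-oracles. By Theorem~\ref{th:con}, $e_{k_*}^2\le C\kappa_0^2R$ outside an event of probability at most $n^{-2}$. On that event we use $e_{k_*}\le\|x-y'\|_2$. By the Cauchy--Schwarz inequality, its contribution is at most $n^{-1}(\E\|x-y'\|_2^4)^{1/2}\le C\sigma^2\le CR$. This proves \eqref{eq:best}.

\paragraph{$2^o$.}
Condition on the list, which is independent of $y''=x+\sqrt2\sigma\zeta''$. Let $Z$ be the maximum over $k$ of
\[
\frac{|\langle\zeta'',J_{2T}(v_k-v_{k_*})\rangle|}{\|J_{2T}(v_k-v_{k_*})\|_2},
\]
with $0/0=0$. Each nonzero ratio is the absolute value of a standard normal variable, so $\E Z^2\le C\ln(2N)$. The selected index $\wh k$ satisfies
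\[
e_{\wh k}^2\le e_{k_*}^2+2\sqrt2\,\sigma Z\,(e_{\wh k}+e_{k_*}),
\]
whence $e_{\wh k}\le e_{k_*}+2\sqrt2\sigma Z$. Finally, $\sigma^2\ln(2N)\le CR$. Together with \eqref{eq:best} this proves the first claim. To obtain \eqref{eq:main}, take $\cB=\cA$, $B=A$ and all $J_l=I$. \qed

\section{Miscellaneous proofs}\label{sec:misc}
\paragraph{Proof of Theorem~\ref{th:low}}
The upper bound is attained by $\wh x_\ad$ or by $y$, according to which term of the minimum is smaller. For the lower bound, let $e$ be the first coordinate vector, and take $\cA=\{ve^\top:v\perp e\}$. All products of two elements of $\cA$ vanish, so $\cA$ is commuting. Put $b=\sigma\rho\sqrt{\ln n}$. For $v\perp e$ with $\|v\|_2\le\kappa$, the signal $x=b(e+v)$ and the filter $A=ve^\top$ satisfy
\[
x-Ax=be,\qquad\|A\|=\|A\|_F\le\kappa\le\rho .
\]
So $\cX(\cA,\rho,\kappa)$ contains an $(n-1)$-dimensional ball of radius $\kappa b$. In particular, it contains a translate of the cube $\{\pm\sigma\}^m$ with $m=\min\{n-1,\lfloor\kappa^2\rho^2\ln n\rfloor\}\ge1$. Under the uniform prior on this cube the coordinates are independent. Each of them has Bayes risk $c\sigma^2$, that of estimating $\pm\sigma$ in $\N(0,\sigma^2)$ noise. The minimax risk is therefore at least $c\sigma^2m$. \qed

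\paragraph{Proof of Corollary~\ref{cor:sparse}}
Let $D_S$ be the diagonal matrix of the indicator of $S$. The filter $A=XD_SX^{-1}$ projects on the span of the columns in $S$, along the span of the other columns. Hence $AX\beta=X\beta$, $\operatorname{rank}A=|S|$ and $\|A\|=1/\sin\theta_S$. It follows that $\|A\|_F^2\le|S|/\sin^2\theta_S$. Substitute these bounds into \eqref{eq:main}. \qed

\paragraph{Proof of Corollary~\ref{cor:conv}}
To $\phi$ associate the operator $\Phi$ on $\C^\Omega$ that extends a signal by zero, convolves it with $\phi$, and restricts the result to $\Omega$. Let $\cA=\cB$ be the space of these operators, viewed as real $n\times n$ matrices, and let $J_l$ be the coordinate projector on $\Omega_l$. The sets $\Omega_l$ are nested because $0\in\Gamma$, and $J_{l+1}\Phi=J_{l+1}\Phi J_l$ by their definition. On $\Omega_2$, the product of two such operators acts as convolution with $\phi*\phi'=\phi'*\phi$. Thus Assumption C holds. Moreover, $\Phi x=\phi*x$ on $\Omega_1$, $\|\Phi\|\le\kappa(\phi)$ and $\|\Phi\|_F^2\le2|\Omega|\,\|\phi\|_2^2$. It remains to apply Theorem~\ref{th:ad} with $A=B=\Phi$. \qed

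\end{document}
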